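\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}

\begin{document}

\title{Boundary correlation functions of the six-vertex model\\
from partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bogoliubov--Pronko--Zvonarev determinant
representations for both boundary one-point functions of the inhomogeneous
six-vertex model with domain wall boundary conditions. The proof consists of a
partial fraction expansion in one spectral parameter, a sum of residues and a
row operation. Integrability enters only through the symmetry of the partition
function. The Izergin--Korepin formula is not assumed, and follows from the
same row operation.
\end{abstract}

\section{Introduction}

The six-vertex model \cite{B} with domain wall boundary conditions (DWBC) was
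introduced by Korepin \cite{K}. Izergin expressed its partition function as a
determinant \cite{I,ICK}, and this formula led to proofs of the ordinary and
refined enumerations of alternating sign matrices \cite{Ku,Z}.

Extending \cite{BKZ}, Bogoliubov, Pronko and Zvonarev \cite{BPZ} found similar
formulae for two boundary correlation functions, $G_N^{(M)}$ and $H_N^{(M)}$.
Their derivation, reviewed in \cite{CP1}, uses the exchange relations of the
Quantum Inverse Scattering Method \cite{KBI} and a symmetrization argument to
obtain sums of smaller partition functions. These sums are turned into
determinants by Izergin's formula, which needs a proof of its own. Foda and
Preston \cite{FP} rederived the result for $H_N^{(M)}$ by repeated graphical
use of the Yang--Baxter equation. They also rely on Izergin's formula, and they
do not treat $G_N^{(M)}$.

Here we prove both representations for the fully inhomogeneous model by
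studying a single function of the spectral parameter of the boundary column.
Its partial fraction coefficients form a vector which annihilates all columns
of Izergin's matrix except the first. By the residue theorem, the correlation
functions are scalar products with the same vector. The determinant formulae
follow at once from these two facts.

Several ingredients are known. The symmetry of the partition function and its
evaluation at the zeros of a vertex weight go back to \cite{K}; both
evaluations are used, for example, in \cite{RS}. Varying the parameter of a
boundary line is the usual way to generate $H_N^{(M)}$ in the homogeneous model
\cite{Z,CP2}; see \cite{CMMOP} for a recent five-vertex version. Our residue
calculation is akin to the one-particle case of the orthogonality relations of
\cite{BP}. The idea of explaining a determinant by a linear system appears in
\cite{BS,BPS}, and another characterization of the partition function is given
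in \cite{MPT}. To our knowledge, the direct derivation of the inhomogeneous
correlation functions given below is new.

We describe the model in terms of lines on an $N\times N$ square lattice. The
rows, counted from the top, carry parameters $\lambda_1,\dots,\lambda_N$. The
columns, counted from the right, carry parameters $\nu_1,\dots,\nu_N$. Lines
run downward and to the left, with at most one line on an edge. Under DWBC a
line enters at the top of each column, a line leaves at the left end of each
row, and the other external edges are empty. A vertex has weight $\wa$ if its
edges are all empty or all occupied, $\wb$ if a single line goes straight
through it, and $\wc$ if a single line turns there. In a row with parameter
$\lambda$ and a column with parameter $\nu$,
\begin{equation}\label{abc}
\wa(\lambda,\nu)=\sinh(\lambda-\nu+\eta),\quad
\wb(\lambda,\nu)=\sinh(\lambda-\nu-\eta),\quad
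\wc=\sinh2\eta .
\end{equation}
The weight of a configuration is the product of its vertex weights, and the
partition function $Z_N$ is the total weight, with $Z_0=1$. The probability of
an event is its total weight divided by $Z_N$, also for complex parameters.

Section 2 recalls the symmetry of $Z_N$. In Section 3 we write the correlation
functions as scalar products, and in Section 4 we obtain the determinant
representations \eqref{Gdet} and \eqref{Hdet}.

\section{Symmetry of the partition function}

The only result on the model that we quote is the Yang--Baxter equation
\cite{B,KBI}. It is the identity
\begin{equation}\label{YB}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)
\end{equation}
in $(\mathbb C^2)^{\otimes3}$, where the subscripts show on which two factors
the matrix
\[
R(u)=\begin{pmatrix}
\sinh(u+2\eta)&0&0&0\\
0&\sinh u&\sinh2\eta&0\\
0&\sinh2\eta&\sinh u&0\\
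0&0&0&\sinh(u+2\eta)
\end{pmatrix}
\]
acts. Attach a space $\mathbb C^2$ to each row and column, with spin up for an
occupied edge and spin down for an empty one. Row $\alpha$ is then described by
the monodromy matrix
$T_\alpha(\lambda)=R_{\alpha N}(\lambda-\nu_N-\eta)\cdots
R_{\alpha1}(\lambda-\nu_1-\eta)$, whose second subscripts refer to the columns.
The boundary conditions select its entry
$B(\lambda)=\langle\uparrow|T_\alpha(\lambda)|\downarrow\rangle$ in the space
of the row, and
\[
Z_N=\langle\downarrow\cdots\downarrow|\,B(\lambda_N)\cdots B(\lambda_1)\,
|\uparrow\cdots\uparrow\rangle .
\]
For two rows $\alpha,\beta$, one application of \eqref{YB} in each column gives
\[
R_{\alpha\beta}(\lambda-\mu)T_\alpha(\lambda)T_\beta(\mu)
=T_\beta(\mu)T_\alpha(\lambda)R_{\alpha\beta}(\lambda-\mu).
\]
The entry between $\langle\uparrow\uparrow|$ and
$|\downarrow\downarrow\rangle$ yields $B(\lambda)B(\mu)=B(\mu)B(\lambda)$.
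Hence $Z_N$ is symmetric in $\lambda_1,\dots,\lambda_N$.

\section{Boundary correlation functions}

Only one line visits the first column. It descends to some row $K$ and turns
left there. For $1\le M\le N$, the function $H_N^{(M)}$ is the probability that
$K=M$. The boundary polarization $G_N^{(M)}$ is the probability that the edge
of the first column just below row $M$ is empty, that is, that $K\le M$.

Replace the parameter $\nu_1$ of this column by a variable $\nu$, and write
$\wa_\alpha=\wa(\lambda_\alpha,\nu)$ and $\wb_\alpha=\wb(\lambda_\alpha,\nu)$.
Sorting the configurations by $K$ gives
\begin{equation}\label{col}
Z_N(\nu)=\wc\sum_{K=1}^N W_K\prod_{\alpha<K}\wb_\alpha
\prod_{\alpha>K}\wa_\alpha ,
\end{equation}
where $W_K$, the total weight of the other $N-1$ columns, does not depend on
$\nu$. At $\nu=\nu_1$ the $M$-th term of \eqref{col} is $Z_NH_N^{(M)}$, and the
sum of the first $M$ terms is $Z_NG_N^{(M)}$.

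We shall prove identities between meromorphic functions of all the parameters.
We may therefore assume that the $3N$ points $\lambda_\alpha\pm\eta$ and
$\nu_k$ are distinct modulo $i\pi$. Call a meromorphic function of $\nu$
\emph{proper} if it is $i\pi$-periodic and tends to zero uniformly as
$\operatorname{Re}\nu\to\pm\infty$. A product of $n$ factors
$\sinh(\pm\nu+\mathrm{const})$ divided by $n+2$ such factors is proper. A
proper function without poles vanishes, by Liouville's theorem. The residues of
a proper function, counted modulo $i\pi$, sum to zero, as one sees by
integrating around a long rectangle of height $\pi$.

Consider the proper functions
\begin{equation}\label{F}
F(\nu)=Z_N(\nu)\,
\frac{\prod_{k=2}^N\sinh(\nu-\nu_k)}{\prod_{\gamma=1}^N\wa_\gamma\wb_\gamma},
\qquad
\phi(\lambda,\nu)=\frac{\wc}{\wa(\lambda,\nu)\,\wb(\lambda,\nu)} .
\end{equation}
The poles of $F$ are at most simple and lie at $\nu=\lambda_\alpha\pm\eta$, so
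we need $Z_N(\nu)$ at these points. Let $Z_{N-1}^{(\alpha)}$ be the partition
function with $\lambda_\alpha$ and $\nu_1$ omitted.

At $\nu=\lambda_\alpha-\eta$ we have $\wb_\alpha=0$. By symmetry we may move
$\lambda_\alpha$ to the top row, and then only $K=1$ contributes to
\eqref{col}. Each remaining vertex of the top row receives lines from above and
from the right, so it has weight $\wa$. At $\nu=\lambda_\alpha+\eta$ we have
$\wa_\alpha=0$. We move $\lambda_\alpha$ to the bottom row, and then only $K=N$
contributes. The line must run straight along the bottom row, which no other
line can enter, so each remaining vertex there has weight $\wb$. In both cases
the rest of the lattice has DWBC. Thus
\begin{equation}\label{values}
\begin{aligned}
Z_N(\nu)&=\wc\,Z_{N-1}^{(\alpha)}\prod_{\gamma\ne\alpha}\wa_\gamma
\prod_{k=2}^N\wa(\lambda_\alpha,\nu_k)
&&\text{at }\nu=\lambda_\alpha-\eta,\\
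Z_N(\nu)&=\wc\,Z_{N-1}^{(\alpha)}\prod_{\gamma\ne\alpha}\wb_\gamma
\prod_{k=2}^N\wb(\lambda_\alpha,\nu_k)
&&\text{at }\nu=\lambda_\alpha+\eta.
\end{aligned}
\end{equation}
At the first point $\sinh(\nu-\nu_k)=\wb(\lambda_\alpha,\nu_k)$ and
$\wb_\gamma=\sinh(\lambda_\gamma-\lambda_\alpha)$. At the second point the same
holds with $\wa$ in place of $\wb$. Therefore
$F(\nu)/\phi(\lambda_\alpha,\nu)$ takes \emph{the same value at both points},
namely
\begin{equation}\label{C}
C_\alpha=Z_{N-1}^{(\alpha)}\,
\frac{\prod_{k=2}^N\wa(\lambda_\alpha,\nu_k)\,\wb(\lambda_\alpha,\nu_k)}
{\prod_{\gamma\ne\alpha}\sinh(\lambda_\gamma-\lambda_\alpha)} .
\end{equation}
Subtracting $C_\alpha\phi(\lambda_\alpha,\nu)$ from $F$ thus removes both poles
at once. After this is done for every $\alpha$, a proper function without poles
remains. Hence
\begin{equation}\label{PF}
F(\nu)=\sum_{\alpha=1}^N C_\alpha\,\phi(\lambda_\alpha,\nu).
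\end{equation}

To isolate the first $M$ terms of \eqref{col}, divide it by
$D_M(\nu)=\prod_{\alpha\le M}\wb_\alpha\prod_{\alpha>M}\wa_\alpha$. These terms
become
\begin{equation}\label{S}
S_M(\nu)=\wc\sum_{K=1}^M W_K\,
\frac{\wa_{K+1}\cdots\wa_M}{\wb_K\cdots\wb_M},
\qquad\text{so that}\qquad
S_M(\nu_1)=\frac{Z_NG_N^{(M)}}{D_M(\nu_1)} .
\end{equation}
Only factors $\wb$ are left in their denominators, whereas the terms with $K>M$
have only factors $\wa$ left in theirs. Consequently the proper function
$S_M(\nu)/\sinh(\nu-\nu_1)$ has no poles other than $\nu_1$ and the points
$\lambda_\alpha-\eta$, and at the latter it has the same residues as
\[
\frac{Z_N(\nu)}{D_M(\nu)\sinh(\nu-\nu_1)}=F(\nu)\,g_M(\nu+\eta).
\]
The factor $g_M$ is read off from \eqref{F}:
\begin{equation}\label{g}
g_M(\lambda)=
\frac{\prod_{\gamma=1}^M\sinh(\lambda_\gamma-\lambda+2\eta)
\prod_{\gamma=M+1}^N\sinh(\lambda_\gamma-\lambda)}
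{\prod_{k=1}^N\sinh(\lambda-\nu_k-\eta)} .
\end{equation}
By \eqref{PF}, the residue of $F$ at $\lambda_\alpha-\eta$ is $-C_\alpha$.
Since the residues of $S_M(\nu)/\sinh(\nu-\nu_1)$ sum to zero,
\begin{equation}\label{Gsum}
S_M(\nu_1)=\sum_{\alpha=1}^N C_\alpha\,g_M(\lambda_\alpha).
\end{equation}

The formula needed for $H_N^{(M)}$ is a special case of \eqref{Gsum}. Neither
$W_K$ nor $C_\alpha$ depends on $\nu_1$, so let $\nu_1\to\lambda_M+\eta$. At
this point $\wa_M=0$ and $\wb_M=-\wc$, so \eqref{S} gives $S_M=-W_M$. In
\eqref{g} the factors with $\gamma=M$ and $k=1$ have ratio $-1$. We obtain
\begin{equation}\label{Hsum}
W_M=\sum_{\alpha=1}^N C_\alpha\,h_M(\lambda_\alpha),
\end{equation}
where
\begin{equation}\label{h}
h_M(\lambda)=
\frac{\prod_{\gamma=1}^{M-1}\sinh(\lambda_\gamma-\lambda+2\eta)
\prod_{\gamma=M+1}^N\sinh(\lambda_\gamma-\lambda)}
{\prod_{k=2}^N\sinh(\lambda-\nu_k-\eta)} .
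\end{equation}

\section{Determinant representations}

Let $\mathcal Z$ be the $N\times N$ matrix with entries
$\mathcal Z_{\alpha k}=\phi(\lambda_\alpha,\nu_k)$. Let $\mathcal G$ and
$\mathcal H$ be obtained from it by changing the first column to
\[
\mathcal G_{\alpha1}=g_M(\lambda_\alpha),\qquad
\mathcal H_{\alpha1}=h_M(\lambda_\alpha).
\]
Let $\Delta$ be the common minor of these matrices with the first row and
column deleted, with $\Delta=1$ for $N=1$.

In each matrix replace the first row by the linear combination of all rows with
coefficients $C_\alpha$. This multiplies the determinant by $C_1$. By
\eqref{PF}, the new entry in column $k\ge2$ is $F(\nu_k)$, which is zero by
\eqref{F}. The new first entries are given by \eqref{PF}, \eqref{Gsum} and
\eqref{Hsum}. Hence
\begin{equation}\label{three}
C_1\det\mathcal Z=F(\nu_1)\,\Delta,\qquad
C_1\det\mathcal G=S_M(\nu_1)\,\Delta,\qquad
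C_1\det\mathcal H=W_M\,\Delta .
\end{equation}

No factor in the first equality vanishes identically. For $F(\nu_1)$ and $C_1$
this holds because partition functions are positive when the weights are
positive. For the determinants it then follows by induction on $N$, since
$\Delta$ is $\det\mathcal Z$ for the lattice of size $N-1$.

We may therefore divide the other two equalities by the first. By \eqref{S} and
\eqref{col},
\[
G_N^{(M)}=D_M(\nu_1)\,\frac{F(\nu_1)}{Z_N}\,
\frac{\det\mathcal G}{\det\mathcal Z},\qquad
H_N^{(M)}=\frac{\wc\,D_M(\nu_1)}{\wb(\lambda_M,\nu_1)}\,
\frac{F(\nu_1)}{Z_N}\,\frac{\det\mathcal H}{\det\mathcal Z}.
\]
The ratio $F(\nu_1)/Z_N$ is the explicit product in \eqref{F}. Inserting it, we
find for all $1\le M\le N$
\begin{align}
G_N^{(M)}&=
\frac{\prod_{k=2}^N\sinh(\nu_1-\nu_k)}
{\prod_{\alpha=1}^M\sinh(\lambda_\alpha-\nu_1+\eta)
\prod_{\alpha=M+1}^N\sinh(\lambda_\alpha-\nu_1-\eta)}\,
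\frac{\det\mathcal G}{\det\mathcal Z},\label{Gdet}\\[1ex]
H_N^{(M)}&=
\frac{\sinh2\eta\,\prod_{k=2}^N\sinh(\nu_1-\nu_k)}
{\prod_{\alpha=1}^M\sinh(\lambda_\alpha-\nu_1+\eta)
\prod_{\alpha=M}^N\sinh(\lambda_\alpha-\nu_1-\eta)}\,
\frac{\det\mathcal H}{\det\mathcal Z}.\label{Hdet}
\end{align}
These are the two main formulae of \cite{BPZ}. They are identities of
meromorphic functions of $\{\lambda_\alpha\}$, $\{\nu_k\}$ and $\eta$. Thus
they hold wherever $Z_N\ne0$, with the right-hand sides read as limits at
removable singularities, such as coinciding parameters. This completes the
proof.

\section{Conclusion}

Both determinant representations come from expansion \eqref{PF}. The function
$\phi$ appears because the poles of $F$ occur in pairs with opposite residues.
The columns $g_M$ and $h_M$ are the multipliers which separate the terms of
\eqref{col} according to their poles. None of the three had to be guessed.

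The intermediate results of \cite{BPZ} are by-products of the argument.
Inserting \eqref{C} in \eqref{Gsum} and \eqref{Hsum} gives the reduction
formulae of that paper. The first equality in \eqref{three} expresses
$Z_N/\det\mathcal Z$ as $Z_{N-1}^{(1)}/\Delta$ times an explicit product, and
iterating it gives the Izergin--Korepin formula
\[
Z_N=\frac{\prod_{\alpha,k=1}^N\wa(\lambda_\alpha,\nu_k)\,
\wb(\lambda_\alpha,\nu_k)}
{\prod_{\alpha<\beta}\sinh(\lambda_\beta-\lambda_\alpha)
\prod_{k<j}\sinh(\nu_k-\nu_j)}\,\det\mathcal Z .
\]
The free fermion case and the homogeneous limit are obtained from these
formulae as in \cite{BPZ}, and we do not repeat those calculations.

\end{document}
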